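\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{Question}{Question}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\ZQ{\mathbb Q}
\def\ZR{\mathbb R}
\def\W{\mathcal W}

\title[Divergence of eigenfunction expansions]{On everywhere divergence of eigenfunction expansions on spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 35P10}
\keywords{Eigenfunction expansions, Carleson's theorem, generalized localization, glancing rays}

\begin{document}

\begin{abstract}
We prove that on every planar annulus, and on every spherical shell in higher dimensions, there is a continuous function whose expansion in Dirichlet or Neumann eigenfunctions of the Laplacian diverges at every point. The function can be supported in an arbitrarily thin ring and, for all but countably many ratios of the radii, in an arbitrarily small ball. Thus both Carleson's theorem and Il'in's generalized localization principle fail on explicit domains with real-analytic boundary. Almost everywhere divergence persists after adding any bounded potential.
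\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\ZR^d$ be a bounded domain with smooth boundary, and let $H=-\Delta$ with either Dirichlet or Neumann boundary conditions. Take an orthonormal basis $(e_n)$ of $L^2(\Omega)$ with $He_n=\lambda_n^2e_n$, $\lambda_n\geq0$. The spectral partial sums and their maximal operator are
\begin{equation}
S_\lambda f:=\sum_{\lambda_n\leq\lambda}\langle f,e_n\rangle e_n,\qquad Tf:=\sup_\lambda|S_\lambda f|.
\end{equation}
They do not depend on the choice of the basis, and $S_\lambda f\to f$ in $L^2(\Omega)$. By the Rademacher--Menshov theorem and Weyl's law, the convergence holds almost everywhere if $\sum\log^2(2+\lambda_n)|\langle f,e_n\rangle|^2<\infty$. Luzin's problem for eigenfunction expansions asks whether the logarithm can be dropped. A weaker requirement is the generalized localization principle, introduced by Il'in \cite{Ilin}. We refer to \cite{AIN} and to the introduction of \cite{Ashurov} for the background.

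\begin{Question}
Let $f\in L^2(\Omega)$. Does $S_\lambda f$ converge almost everywhere? Does it at least converge to zero almost everywhere outside the support of $f$?
\end{Question}

On an interval both answers are positive by Carleson's theorem \cite{Carleson}. We show that in every dimension $d\geq2$ both are negative on the shell
\begin{equation}
\Omega:=\{x\in\ZR^d\,:\,a<|x|<1\},\qquad 0<a<1,
\end{equation}
which is our domain from now on. For an open set $U\subset\Omega$, let $C_0(U)$ be the closure of the real-valued functions of $C_c^\infty(U)$ in the supremum norm. We extend its elements by zero.

\begin{theorem}\label{ring}
Let $d\geq2$, $0<a<1$ and $U=\{r_1<|x|<r_2\}$, where $a\leq r_1<r_2\leq1$. Then, for all $f$ in a residual subset of $C_0(U)$,
\begin{equation}\label{divergence}
\limsup_{\lambda\to\infty}|S_\lambda f(x)|=\infty\quad\text{for every }x\in\Omega.
\end{equation}
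\end{theorem}

A billiard ray tangent to the inner sphere turns by the angle $2\arccos a$ between two reflections. When such rays are not periodic, there is no restriction on the support at all.

\begin{theorem}\label{ball}
Let $d\geq 2$ and $\arccos a\notin\pi\ZQ$. Then for every non-empty open set $U\subset\Omega$, \eqref{divergence} holds for all $f$ in a residual subset of $C_0(U)$.
\end{theorem}

Our last result shows that the divergence survives perturbations that destroy the rotational symmetry. For a real $V\in L^\infty(\Omega)$, let $S^V_\lambda$ be the spectral projection of $H+V$ for the interval $(-\infty,\lambda^2]$.

\begin{theorem}\label{potential}
Let $a$ and $U$ be as in Theorem \ref{ring} or Theorem \ref{ball}, and let $V\in L^\infty(\Omega)$ be real. Then, for all $f$ in a residual subset of $C_0(U)$,
\begin{equation*}
\limsup_{\lambda\to\infty}|S^V_\lambda f(x)|=\infty\quad\text{for almost every }x\in\Omega.
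\end{equation*}
\end{theorem}

These theorems contrast with the translation invariant case. Generalized localization in $L^2$ holds for spherical Fourier integrals by Carbery and Soria \cite{CS}, and for spherical sums on the torus by Ashurov \cite{Ashurov}. The closest negative result known to us is in the recent preprint \cite{Lusin}. It disproves Luzin's conjecture on closed manifolds by means of a smooth metric on the two-torus, built from the flat one by an infinite sequence of small perturbations. See also \cite{BR} for examples with continuous functions on closed manifolds. In our theorems nothing about the operator is constructed. It is the Euclidean Laplacian on a given analytic domain, and the set of divergence is the whole domain.

The proof combines two ingredients. The first goes back to Kolmogorov and Zahorski \cite{KM,Zahorski}: a Fourier series may diverge after a rearrangement of its terms. The second is that the spectrum of a shell carries out every finite rearrangement by itself. Consider separated eigenfunctions of frequency about $\Lambda$ whose angular degrees form an arithmetic progression of step $p$. If $p^2\ll\Lambda$, their phases are linear along the progression, so their sums look like trigonometric polynomials. If the degrees are close to the glancing value $a\Lambda$, the inner boundary adds a term of the form $\tau(j+\xi)^{3/2}$ to the $j$-th quantization condition, with $\tau\sim p^{3/2}\Lambda^{-1/2}$. This parameter can be large while $p^2\ll\Lambda$. Kronecker's theorem then lets us put the eigenvalues in any order. The same $3/2$-power singularity appears in the work of Guo, M\"uller, Wang and Wang on Weyl's law for annuli \cite{GMWW}, as a point of unbounded curvature in a lattice point problem; see \cite{GJWY} for shells.

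The argument needs the inner boundary, and it says nothing about the Question for the ball or the torus. We also do not know whether the arithmetic condition in Theorem \ref{ball} can be removed.

Section \ref{sec:trig} records what we need about rearranged Fourier series. Section \ref{sec:freq} contains the ordering of the eigenvalues, and Section \ref{sec:test} the construction of test functions. Theorems \ref{ring} and \ref{ball} are proved in Section \ref{sec:proof}, and Theorem \ref{potential} in Section \ref{sec:pot}.

The notation $X\lesssim Y$, or $X=O(Y)$, means $|X|\leq CY$. The constant $C$ may depend on $a$, $d$ and the other data that have been fixed, but never on the small parameter $\eta$ of Section \ref{sec:freq}. For an interval $I$ we write $S_If:=\sum_{\lambda_n\in I}\langle f,e_n\rangle e_n$.

\section{Rearranged Trigonometric Polynomials}\label{sec:trig}

We use the following classical result.

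\begin{TheoremA}
There are continuous functions $g_1,\dots,g_M$ on the circle, and a rearrangement of the Fourier series of each of them, such that at every point at least one of the rearranged series has unbounded partial sums.
\end{TheoremA}

This is due to Taikov \cite{Taikov}. It also follows, with $M=2$, from two earlier theorems. By Olevskii \cite{Olevskii}, some continuous function has a rearranged Fourier series that diverges unboundedly outside a null set. By Kahane and Katznelson \cite{KK}, for every null set there is a complex-valued continuous function whose Fourier series diverges unboundedly on it.

\begin{lemma}\label{polynomial}
For every $A>0$ there are distinct positive integers $m_1,\dots,m_N$ and real numbers $c_1,\dots,c_N$ such that the sums $P_J(\theta):=\sum_{j=1}^Jc_je^{im_j\theta}$ satisfy
\begin{equation*}
|P_N(\theta)|\leq1\quad\text{and}\quad\max_{1\leq J\leq N}|P_J(\theta)|\geq A\quad\text{for every }\theta\in\ZR.
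\end{equation*}
\end{lemma}

\begin{proof}
Normalize the functions of Theorem A to be bounded by $1$. By compactness there is $J_0$ such that, at each point, one of the first $J_0$ partial sums of one of the rearranged series exceeds $8MA+1$ in modulus. Replace each function by a Fej\'er mean of high order, keeping the order of the terms. We get $M$ polynomials bounded by $1$ with the same property for the level $8MA$.

Write each of these polynomials as $Q=Q_1+iQ_2$, where $Q_1,Q_2$ have real coefficients. Both are bounded by $1$, since $2Q_1(\theta)=Q(\theta)+\overline{Q(-\theta)}$ and $2iQ_2(\theta)=Q(\theta)-\overline{Q(-\theta)}$. At each point, one of these $2M$ polynomials has a partial sum of modulus at least $4MA$. Multiply them by exponentials so that their spectra become positive and disjoint, list their terms one polynomial after another, and divide by $2M$. The total sum is bounded by $1$, and at each point some sum of consecutive terms has modulus at least $2A$.
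\end{proof}

\section{Frequencies Near Glancing}\label{sec:freq}

We first approximate the radial solutions by a standard Pr\"ufer argument, and then use the approximation to order the eigenvalues. Throughout the paper,
\begin{gather*}
\gamma:=\frac{d-2}{2},\qquad \alpha:=\arccos a,\qquad b:=\sqrt{1-a^2},\\
s(r):=\sqrt{r^2-a^2},\qquad\sigma(r):=\arccos\frac ar,\qquad w(r):=\sqrt{\frac{2}{b\,s(r)}}.
\end{gather*}

\subsection{The Radial Equation}
Let $Y$ be a spherical harmonic of degree $k$ and $\nu=k+\gamma$. The functions $r^{-\gamma}v(r)Y(\omega)$, where $x=r\omega$ and $v\in L^2((a,1),r\,dr)$, form a reducing subspace for $H$. On it the eigenvalue problem is the regular Sturm--Liouville problem
\begin{equation}\label{radial}
(r\partial_r)^2v+qv=0,\qquad q(r):=\lambda^2r^2-\nu^2,
\end{equation}
with $v=0$ (Dirichlet) or $rv'=\gamma v$ (Neumann) at $r=a$ and $r=1$. We call $\lambda\geq0$ a \emph{frequency of order} $\nu$ if this problem has a non-zero solution. Inner products of radial functions are taken with respect to $r\,dr$.

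For $z>\nu>0$ put
\begin{equation*}
G(z,\nu):=\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z,
\end{equation*}
so that
\begin{equation}\label{Gder}
\partial_zG=\sqrt{1-\nu^2/z^2},\qquad\partial_\nu G=-\arccos\frac\nu z,\qquad G(z,z)=0.
\end{equation}
If $a\lambda>\nu$, any non-zero real solution of \eqref{radial} can be written as
\begin{equation}\label{prufer}
v=\rho\,q^{-1/4}\sin\varphi,\qquad-rv'=\rho\,q^{1/4}\cos\varphi,
\end{equation}
with continuous $\rho>0$ and $\varphi$.

\begin{lemma}\label{wkb}
Assume $a\lambda>\nu>0$ and $\varepsilon:=\lambda^2q(a)^{-3/2}\leq1$. Then $\varphi$ is strictly decreasing, and for $a\leq r\leq1$
\begin{equation*}
\varphi(r)=\varphi(1)+G(\lambda,\nu)-G(\lambda r,\nu)+O(\varepsilon),\qquad\rho(r)=\rho(1)e^{O(\varepsilon)},
\end{equation*}
with absolute constants.
\end{lemma}

\begin{proof}
Let a dot denote differentiation in $t=-\log r$, and put
\begin{equation*}
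h:=-\frac{\dot q}{4q^{3/2}}=\frac{\lambda^2r^2}{2q^{3/2}}=\frac{q+\nu^2}{2q^{3/2}}.
\end{equation*}
This function is monotone and $0<h\leq\varepsilon/2$. From \eqref{radial} and \eqref{prufer},
\begin{equation*}
\dot\varphi=q^{1/2}(1-h\sin2\varphi),\qquad\dot\rho/\rho=q^{1/2}h\cos2\varphi.
\end{equation*}
In particular $\dot\varphi>0$. Since $\int_0^tq^{1/2}=G(\lambda,\nu)-G(\lambda r,\nu)$, it suffices to prove $\int_0^tq^{1/2}he^{2i\varphi}=O(\varepsilon)$. We have
\begin{equation*}
\Big|\int_0^tq^{1/2}he^{2i\varphi}\Big|\leq\Big|\int_0^th\dot\varphi e^{2i\varphi}\Big|+\int_0^tq^{1/2}h^2.
\end{equation*}
The first term is $O(\varepsilon)$ by integration by parts and the monotonicity of $h$. The second is at most $\frac{\lambda^2}{8}\int_{q(a)}^\infty q^{-5/2}dq=\varepsilon/12$.
\end{proof}

In these variables the boundary condition at $r\in\{a,1\}$ reads $\varphi(r)\in\beta_r+\pi\ZZ$, where
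\begin{equation*}
\beta_r:=0\ \text{ (Dirichlet)},\qquad\beta_r:=\frac\pi2+\arctan\big(\gamma q(r)^{-1/2}\big)\ \text{ (Neumann)}.
\end{equation*}
We put $\beta:=0$ in the first case and $\beta:=\pi/2$ in the second.

\subsection{Prescribing the Order}
For integers $l,n$ define
\begin{equation*}
\delta_{l,n}:=\frac{\alpha l+\pi n}{b},\qquad\psi_{l,n}(r):=\delta_{l,n}s(r)-l\sigma(r),
\end{equation*}
and let $W:=2\pi/b$. The next proposition is the main step of the paper. The integers $m_j$ in it are listed in an arbitrary order, while by \eqref{location} the corresponding frequencies increase with $j$.

\begin{prop}\label{order}
Fix distinct positive integers $m_1,\dots,m_N$. For every sufficiently small $\eta>0$ there are positive integers $p,k_0$ and a number $\Lambda$ with
\begin{equation}\label{sizes}
p\geq\eta^{-2},\qquad\eta^{-2}p^2\leq\Lambda\leq p^4,\qquad0<a\Lambda-(k_0+\gamma)\lesssim p,
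\end{equation}
and with the following properties. Put $\nu_0:=k_0+\gamma$, $k_j:=k_0-m_jp$, $\nu_j:=k_j+\gamma$ and
\begin{equation}\label{Phi}
\Phi_j(r):=G(\Lambda r,\nu_0)-\beta+m_jp\,\sigma(r).
\end{equation}
Let $1\leq j\leq N$ and $|l|\leq\sqrt p$.
\begin{enumerate}
\item[(a)] For each $n$ with $|\delta_{l,n}|\leq W+1$ there is a frequency of order $\nu_j+l$ of the form
\begin{equation}\label{location}
\lambda_{j,l,n}=\Lambda+\delta_{l,n}+j\eta+O(\eta^2).
\end{equation}
There are no other frequencies of this order in $[\Lambda-W,\Lambda+W]$.
\item[(b)] The corresponding real normalized solutions, taken with suitable signs, satisfy
\begin{equation}\label{shape}
v_{j,l,n}=w\sin(\Phi_j+\psi_{l,n})+o(1),\qquad\eta\to0,
\end{equation}
uniformly in $j,l,n$ and on compact subsets of $(a,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of the parameters.} Fix $\xi>0$ such that the numbers $(m_j+\xi)^{3/2}$ are linearly independent over $\ZQ$. To see that this is possible, take a non-trivial rational combination of them and let $m$ be the least $m_j$ that occurs in it. The combination is analytic in $\xi>-m$ and its second derivative is unbounded as $\xi\to-m$. Hence it has only countably many zeros, and there are only countably many combinations.

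By Kronecker's theorem \cite[Theorem 444]{HW}, there is $\tau\geq\eta^{-2}$ with
\begin{equation}\label{kronecker}
\tau(m_j+\xi)^{3/2}\in bj\eta+O(\eta^2)+\pi\ZZ,\qquad1\leq j\leq N.
\end{equation}
By Dirichlet's theorem there are arbitrarily large integers $p$ with $\operatorname{dist}(p\alpha,\pi\ZZ)\leq\eta^2$. We take such a $p$, very large in terms of $\eta$ and $\tau$, and put
\begin{equation*}
k_0:=\Big\lfloor\frac{8p^3}{9\tau^2}\Big\rfloor.
\end{equation*}
For $z\geq\nu_0/a$ we have $\partial_zG(z,\nu_0)\geq b$. So we can choose $\Lambda$ with
\begin{equation}\label{Lambda}
0\leq\Lambda-\frac{\nu_0+\xi p}{a}\leq\frac\pi b,\qquad G(\Lambda,\nu_0)\in\pi\ZZ.
\end{equation}
For large $p$, \eqref{sizes} holds.

\emph{The phases.} Let $\nu=\nu_j+l$ and $\lambda=\Lambda+\delta$, where $|l|\leq\sqrt p$ and $|\delta|\leq W+2$. On the segment from $(\Lambda,\nu_0)$ to $(\lambda,\nu)$, the ratio of the second coordinate to the first is $a+O(p/\Lambda)$. Therefore \eqref{Gder} gives, uniformly on compact subsets of $(a,1]$,
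\begin{equation}\label{linear}
G(\lambda r,\nu)=G(\Lambda r,\nu_0)+\delta s(r)+(m_jp-l)\sigma(r)+O(p^2/\Lambda).
\end{equation}
For $r=1$, by \eqref{Lambda} and the choice of $p$, this becomes
\begin{equation}\label{outer}
G(\lambda,\nu)\in b\delta-\alpha l+O(\eta^2)+\pi\ZZ.
\end{equation}

At $r=a$ the behaviour is different. Put $z=a\lambda$ and $\mu=z-\nu=(m_j+\xi)p+O(\sqrt p)$. As $p\to\infty$ with $\tau$ fixed, we have $\mu/z\to0$ and $z^{1/2}p^{-3/2}\to2\sqrt2/(3\tau)$. Hence, uniformly in $l$ and $\delta$,
\begin{equation}\label{inner}
G(z,\nu)=\int_0^\mu\arccos\Big(1-\frac yz\Big)dy=(1+o(1))\frac{2\sqrt2}{3}\frac{\mu^{3/2}}{z^{1/2}}\longrightarrow\tau(m_j+\xi)^{3/2}.
\end{equation}
We take $p$ so large that the error in \eqref{inner} is at most $\eta^2$. For large $p$ we also have $q(a)\geq z\mu\geq zp$, so the parameter in Lemma \ref{wkb} satisfies
\begin{equation*}
\varepsilon\leq a^{-2}z^{1/2}p^{-3/2}\leq a^{-2}\tau^{-1}\lesssim\eta^2.
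\end{equation*}
Likewise $\beta_a$ and $\beta_1$ are $\beta+O(\eta^2)$.

\emph{Proof of} (a). Let $v$ be the solution with $\varphi(1)=\beta_1$ and $\rho(1)=\lambda^{1/2}$, and put $F(\lambda):=\varphi(a)-\beta_a$. The function $F$ is continuous, and $\lambda$ is a frequency exactly when $F(\lambda)\in\pi\ZZ$. As $\varphi$ is monotone, the value of $F$ at a frequency determines the number of zeros of $v$ in $(a,1)$. By Sturm's oscillation theorem, $F$ takes each value in $\pi\ZZ$ at most once.

Combining Lemma \ref{wkb} with \eqref{outer}, \eqref{inner} and \eqref{kronecker}, we get
\begin{equation*}
F(\Lambda+\delta)=\pi M_j+b(\delta-j\eta)-\alpha l+O(\eta^2),\qquad|\delta|\leq W+2,
\end{equation*}
with an integer $M_j$ that does not depend on $\delta$. If $|\delta_{l,n}|\leq W+1$, the intermediate value theorem gives a solution of $F=\pi(M_j+n)$, and it satisfies \eqref{location}. Conversely, a frequency with $|\delta|\leq W$ solves this equation for some $n$ with $|\delta_{l,n}|\leq W+O(\eta)$.

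\emph{Proof of} (b). Let $\lambda=\lambda_{j,l,n}$. By Lemma \ref{wkb},
\begin{equation}\label{unnormalized}
v=(1+O(\eta^2))\,(r^2-\nu^2/\lambda^2)^{-1/4}\sin\varphi\quad\text{on }[a,1].
\end{equation}
By \eqref{outer} and \eqref{location}, $G(\lambda,\nu)$ is within $O(\eta)$ of $\pi\ZZ$. Lemma \ref{wkb} and \eqref{linear} now give
\begin{equation*}
\sin\varphi=\pm\sin\big(G(\lambda r,\nu)-\beta\big)+O(\eta)=\pm\sin(\Phi_j+\psi_{l,n})+o(1)
\end{equation*}
on compact subsets of $(a,1]$, with signs independent of $r$.

It remains to compute the norm. The functions $\Lambda^{-1}(\Phi_j+\psi_{l,n})'$ converge to $s(r)/r>0$ in $C^1$ on compact subsets of $(a,1]$, uniformly in $l,n$. Integration by parts therefore shows
\begin{equation}\label{RL}
\int_{r_0}^1g\,e^{2i(\Phi_j+\psi_{l,n})}dr\to0\qquad\text{for }r_0>a,\ g\in C^1[r_0,1].
\end{equation}
Since $\nu/\lambda<a$, \eqref{unnormalized} gives $v^2\lesssim1/s$, which is integrable at $r=a$. Since also $\nu/\lambda\to a$, we conclude that
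\begin{equation*}
\int_a^1v^2r\,dr\to\frac12\int_a^1\frac{r\,dr}{s(r)}=\frac b2.
\end{equation*}
This proves \eqref{shape}.
\end{proof}

\section{The Test Functions}\label{sec:test}

Let $a$ and $U$ be as in Theorem \ref{ring} or Theorem \ref{ball}. Fix a pole $\omega_0$ in the set $\mathcal O:=\{x/|x|:x\in U\}$, which is open in the unit sphere. Let $\vartheta\in[0,\pi]$ be the angle between $x$ and $\omega_0$, and put
\begin{equation*}
\Omega(\omega_0):=\{x\in\Omega\,:\,\sin2\vartheta\neq0\}.
\end{equation*}
We construct a bounded function, supported in $U$, with a large partial sum at every point of a given compact set $K\subset\Omega(\omega_0)$. The letter $K$ denotes such a set throughout this section.

\subsection{Zonal Harmonics}
We multiply Lebesgue measure by a constant so that it acts on functions of $(r,\vartheta)$ as $r^{d-1}\sin^{2\gamma}\vartheta\,dr\,d\vartheta$. This does not change $S_\lambda$. Let $Y_k$ be the orthonormal polynomials in $\cos\vartheta$ for the weight $\sin^{2\gamma}\vartheta\,d\vartheta$, with positive leading coefficients. They are the zonal spherical harmonics. By \cite[Theorems 7.32.2 and 8.21.8]{Szego}, the functions $\sin^\gamma\vartheta\,Y_k$ are uniformly bounded on $[0,\pi]$, and
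\begin{equation}\label{darboux}
\sin^\gamma\vartheta\,Y_k(\vartheta)=\sqrt{2/\pi}\,\cos\big((k+\gamma)\vartheta-\gamma\pi/2\big)+o(1),\qquad k\to\infty,
\end{equation}
uniformly on compact subsets of $(0,\pi)$.

Let $\zeta$ be a smooth function of $\cos\vartheta\in[-1,1]$, and expand
\begin{equation*}
\zeta Y_k=\sum_{l\geq-k}\kappa_{k,l}Y_{k+l}.
\end{equation*}
Subtracting from $\zeta$ a polynomial in $\cos\vartheta$ of degree less than $|l|$ does not change $\kappa_{k,l}$. Hence, by Jackson's theorem,
\begin{equation}\label{decay}
|\kappa_{k,l}|\leq C_M(1+|l|)^{-M}\quad\text{for every }M,\text{ uniformly in }k.
\end{equation}
By \eqref{darboux}, the uniform bound and the Riemann--Lebesgue lemma, for each fixed $l$
\begin{equation}\label{kappa}
\lim_{k\to\infty}\kappa_{k,l}=\kappa_l:=\frac1\pi\int_0^\pi\zeta\cos l\vartheta\,d\vartheta.
\end{equation}

\subsection{Choice of the Cutoffs}
A single family of frequencies would give partial sums that vanish on a nodal set. To reach every point we use four families, indexed by
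\begin{equation*}
\W:=\{0,2\}\times\{0,1\}.
\end{equation*}
Since $0<2\alpha<\pi$, the four numbers $\delta_{l,n}$, $(l,n)\in\W$, are distinct and lie in $[0,W)$.

In the setting of Theorem \ref{ring}, take $\zeta:=\sin^{2d}\vartheta$. Then $\kappa_l\neq0$ exactly when $l$ is even and $|l|\leq2d$. In the setting of Theorem \ref{ball}, choose $r_1<r_2$ and $0<\vartheta_1<\pi/4$ with $\{r_1\leq r\leq r_2,\ \vartheta\leq\vartheta_1\}\subset U$, and take a non-zero $\zeta\geq0$ in $C_c^\infty(0,\vartheta_1)$. In both cases $\kappa_0\kappa_2\neq0$, and $\zeta\sin^{-\gamma}\vartheta$ is continuous on $[0,\pi]$ and vanishes at the endpoints.

Define the set of resonant indices
\begin{equation*}
\mathcal R:=\{(l',n')\in\ZZ^2\,:\,\kappa_{l'}\neq0\text{ and }\delta_{l',n'}=\delta_{l,n}\text{ for some }(l,n)\in\W\}.
\end{equation*}
In both cases $\mathcal R$ is finite, contains $\W$, and has only even first coordinates. Indeed, in the second case $\mathcal R=\W$, because $\alpha/\pi$ is irrational.

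We claim that the functions $e^{-i\psi_{l,n}}$, $(l,n)\in\mathcal R$, are linearly independent on $(r_1,r_2)$. As $\sigma=\arg(a+is)$, in the variable $s$ they are
\begin{equation*}
e^{-i\delta_{l,n}s}\Big(\frac{a+is}{a-is}\Big)^{l/2}.
\end{equation*}
Exponentials with distinct exponents are linearly independent over the rational functions. Distinct indices with the same $\delta_{l,n}$ have distinct $l$, and distinct powers of a non-constant function are linearly independent. The claim follows. Consequently, there is a complex-valued $\chi\in C_c^\infty(r_1,r_2)$ with
\begin{equation}\label{chi}
\frac{\kappa_l}{2}\int_a^1\chi\,e^{-i\psi_{l,n}}\,w\,r\,dr=
\begin{cases}1,&(l,n)\in\W,\\0,&(l,n)\in\mathcal R\setminus\W.\end{cases}
\end{equation}

The cutoffs $\zeta$ and $\chi$ are now fixed. Given $A>0$, take $m_j,c_j$ from Lemma \ref{polynomial} and apply Proposition \ref{order}. Our test function is
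\begin{equation}\label{test}
f_\eta:=r^{-\gamma}\zeta(\vartheta)\sum_{j=1}^Nc_j\,u_j(r)\,Y_{k_j}(\vartheta),\qquad u_j:=\operatorname{Im}\big(\chi e^{i\Phi_j}\big).
\end{equation}
It is real and belongs to $C_c^\infty(U)$. All limits below are taken as $\eta\to0$ with $A$ fixed. Put $\Psi_j:=\nu_j\vartheta-\gamma\pi/2$. By \eqref{Phi} and $\nu_j=\nu_0-m_jp$,
\begin{equation}\label{coherent}
\Big|\sum_{j\leq J}c_je^{i(\Phi_j\pm\Psi_j)}\Big|=\big|P_J\big(p(\sigma(r)\mp\vartheta)\big)\big|.
\end{equation}

\subsection{Three Lemmas about the Test Functions}

\begin{lemma}\label{bounded}
There is a constant $C_0$, independent of $A$, such that $\|f_\eta\|_\infty\leq C_0$ for all sufficiently small $\eta$.
\end{lemma}

\begin{proof}
Since $\zeta\sin^{-\gamma}\vartheta$ vanishes at the endpoints, \eqref{darboux} and the uniform bound give
\begin{equation*}
f_\eta=\frac{\zeta}{\sqrt{2\pi}\,(r\sin\vartheta)^{\gamma}}\operatorname{Im}\Big(\chi\sum_\pm\sum_{j=1}^Nc_je^{i(\Phi_j\pm\Psi_j)}\Big)+o(1)
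\end{equation*}
uniformly on $\Omega$. Apply \eqref{coherent} and $|P_N|\leq1$.
\end{proof}

Next we compute the spectral projections of $f_\eta$ on short intervals. Let $e_{j,l,n}:=r^{-\gamma}v_{j,l,n}Y_{k_j+l}$ be the normalized eigenfunctions given by Proposition \ref{order}. By \eqref{shape} they are uniformly bounded on $K$. We also recall that, by interior elliptic regularity and the Sobolev embedding, every finite sum $g$ of eigenfunctions satisfies
\begin{equation}\label{sobolev}
\|g\|_{L^\infty(K)}\leq C_K\|(1+H)^dg\|_2.
\end{equation}

\begin{lemma}\label{window}
Let $(l,n)\in\W$, and let $I$ be a subinterval of $\Lambda+\delta_{l,n}+[0,(N+1)\eta]$. Then
\begin{equation*}
S_If_\eta=\sum_{j\,:\,\lambda_{j,l,n}\in I}c_j\,e_{j,l,n}+o(1)
\end{equation*}
both in $L^2(\Omega)$ and in $L^\infty(K)$, uniformly in $I$.
\end{lemma}

\begin{proof}
We have
\begin{equation*}
f_\eta=\sum_{j=1}^Nc_j\sum_{l'}\kappa_{k_j,l'}\,r^{-\gamma}u_jY_{k_j+l'}.
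\end{equation*}
By \eqref{decay}, the terms with $|l'|>\sqrt p$ have total $L^2$ norm $O(p^{-M})$ for every $M$. By \eqref{sobolev} and $\Lambda\leq p^4$, their contribution to $S_If_\eta$ tends to zero in both norms.

Let $|l'|\leq\sqrt p$. For small $\eta$ we have $I\subset[\Lambda-W,\Lambda+W]$, so Proposition \ref{order}(a) gives
\begin{equation}\label{oneterm}
S_I\big(r^{-\gamma}u_jY_{k_j+l'}\big)=\sum_{n'\,:\,\lambda_{j,l',n'}\in I}\langle u_j,v_{j,l',n'}\rangle\,e_{j,l',n'}.
\end{equation}
This sum has at most one term, and it is $O(1)$ in both norms. By \eqref{decay}, the indices $L<|l'|\leq\sqrt p$ therefore contribute $O(1/L)$, uniformly in $\eta$.

It remains to find the limiting contribution of each fixed $l'$. When $\eta$ is small, \eqref{location} shows that only an $n'$ with $\delta_{l',n'}=\delta_{l,n}$ can occur in \eqref{oneterm}. For such $n'$ we use \eqref{shape}, \eqref{RL} and the identity $2\operatorname{Im}z_1\operatorname{Im}z_2=\operatorname{Re}(z_1\overline{z_2})-\operatorname{Re}(z_1z_2)$. Together with \eqref{kappa} they give
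\begin{equation*}
\kappa_{k_j,l'}\langle u_j,v_{j,l',n'}\rangle\to\frac{\kappa_{l'}}{2}\operatorname{Re}\int_a^1\chi\,e^{-i\psi_{l',n'}}\,w\,r\,dr.
\end{equation*}
By \eqref{chi}, this limit is $1$ if $(l',n')=(l,n)$. Otherwise it is $0$, since then either $\kappa_{l'}=0$ or $(l',n')\in\mathcal R\setminus\W$. Let $\eta\to0$ and then $L\to\infty$.
\end{proof}

For $(l,n)\in\W$ and $0\leq J\leq N$ define
\begin{equation}\label{thresholds}
t_{l,n,J}:=\Lambda+\delta_{l,n}+(J+\tfrac12)\eta,\qquad D_{l,n,J}:=S_{t_{l,n,J}}-S_{t_{l,n,0}}.
\end{equation}

\begin{lemma}\label{large}
There is a constant $c_K>0$, independent of $A$, such that for all sufficiently small $\eta$
\begin{equation*}
\max_{(l,n)\in\W}\ \max_{1\leq J\leq N}|D_{l,n,J}f_\eta(x)|\geq c_KA\quad\text{for every }x\in K.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{location}, the interval $(t_{l,n,0},t_{l,n,J}]$ contains $\lambda_{j,l,n}$ exactly when $j\leq J$. Lemma \ref{window}, \eqref{shape} and \eqref{darboux} give, uniformly on $K$,
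\begin{equation}\label{DX}
D_{l,n,J}f_\eta=\sqrt{\frac2\pi}\,\frac{w(r)}{(r\sin\vartheta)^\gamma}\,X_{l,n}+o(1),
\end{equation}
where
\begin{equation*}
X_{l,n}:=\sum_{j\leq J}c_j\sin(\Phi_j+\psi_{l,n})\cos(\Psi_j+l\vartheta).
\end{equation*}

We recover $P_J$ from these four sums by the identities
\begin{align*}
\sin(y+\theta)-e^{-i\theta}\sin y&=e^{iy}\sin\theta,\\
\cos(y+\theta)-e^{-i\theta}\cos y&=ie^{iy}\sin\theta.
\end{align*}
Put $\theta:=\psi_{l,1}-\psi_{l,0}=\pi s(r)/b\in(0,\pi)$ and $Z_l:=\sum_{j\leq J}c_je^{i\Phi_j}\cos(\Psi_j+l\vartheta)$. Then
\begin{align*}
X_{l,1}-e^{-i\theta}X_{l,0}&=e^{i\psi_{l,0}}Z_l\sin\theta,\\
Z_2-e^{-2i\vartheta}Z_0&=i\sin2\vartheta\sum_{j\leq J}c_je^{i(\Phi_j+\Psi_j)}.
\end{align*}
Hence, by \eqref{coherent},
\begin{equation*}
\sum_{(l,n)\in\W}|X_{l,n}|\geq|\sin\theta\,\sin2\vartheta|\,\big|P_J\big(p(\sigma(r)-\vartheta)\big)\big|.
\end{equation*}
The factor $|\sin\theta\sin2\vartheta|$ and the factor in front of $X_{l,n}$ in \eqref{DX} are bounded below on $K$ by positive constants independent of $A$. Taking the maximum over $J$ and applying Lemma \ref{polynomial} completes the proof.
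\end{proof}

\section{Proof of Theorems \ref{ring} and \ref{ball}}\label{sec:proof}

Let $\omega_0\in\mathcal O$, let $K\subset\Omega(\omega_0)$ be compact, and let $R$ be a positive integer. We show that
\begin{equation*}
\mathcal G(K,R):=\{g\in C_0(U)\,:\,Tg(x)>R\text{ for all }x\in K\}
\end{equation*}
is open and dense in $C_0(U)$.

If $g\in\mathcal G(K,R)$, then by compactness the maximum of finitely many of the functions $|S_\lambda g|$ already exceeds $R$ on $K$. Each $S_\lambda$ is continuous from $C_0(U)$ to $C(K)$, so the set is open.

For density, take a real $g\in C_c^\infty(U)$ and $\epsilon>0$. By \eqref{sobolev},
\begin{equation*}
B:=\sup_KTg\leq C_K\|(1-\Delta)^dg\|_2<\infty.
\end{equation*}
Choose $A$ with $\epsilon c_KA/2>R+B$, and then $\eta$ so small that Lemmas \ref{bounded} and \ref{large} apply. On $K$ we have
\begin{equation*}
T(g+\epsilon f_\eta)\geq\epsilon\,Tf_\eta-B\geq\epsilon c_KA/2-B>R,
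\end{equation*}
while $\|\epsilon f_\eta\|_\infty\leq\epsilon C_0$. As $C_0$ does not depend on $A$, density follows.

The open sets $\Omega(\omega_0)$, $\omega_0\in\mathcal O$, cover $\Omega$, because the directions parallel or orthogonal to a given $x$ form a nowhere dense subset of the sphere. Hence $\Omega$ is a countable union of compact sets $K_i$, each contained in some $\Omega(\omega_0)$. By Baire's theorem, $\bigcap_{i,R}\mathcal G(K_i,R)$ is a dense $G_\delta$ subset of $C_0(U)$. Its elements satisfy $Tf=\infty$ everywhere in $\Omega$. Only finitely many distinct operators $S_\lambda$ occur in any bounded range of $\lambda$, so this is equivalent to \eqref{divergence}. \qed

\section{Proof of Theorem \ref{potential}}\label{sec:pot}

A bounded potential moves frequencies of size $\Lambda$ by $O(1/\Lambda)$, which is much less than the spacing $\eta$ in \eqref{location}. To use this, we need a special case of the Davis--Kahan theorem \cite{DK}, whose short proof we include.

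\begin{lemma}\label{perturbation}
For $0<\epsilon<t$ and $f\in L^2(\Omega)$,
\begin{equation*}
\|(S^V_t-S_t)f\|_2\leq2\|(S_{t+\epsilon}-S_{t-\epsilon})f\|_2+\frac{2\|V\|_\infty}{\epsilon t}\|f\|_2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Q:=(1-S^V_t)S_{t-\epsilon}$. Then $(H+V)Q-QH=(1-S_t^V)VS_{t-\epsilon}$. Differentiating $e^{-y(H+V)}Qe^{yH}$ in $y$, on the range of $S_{t-\epsilon}$, we obtain
\begin{equation*}
Q=\int_0^\infty e^{-y(H+V)}(1-S^V_t)\,V\,S_{t-\epsilon}e^{yH}\,dy.
\end{equation*}
Therefore $\|Q\|\leq\|V\|_\infty/(t^2-(t-\epsilon)^2)\leq\|V\|_\infty/(\epsilon t)$. Exchanging the roles of $H$ and $H+V$ and taking adjoints gives the same bound for $Q':=S^V_t(1-S_{t+\epsilon})$. It remains to note that
\begin{equation*}
S_t^V-S_t=-Q+(S_t^V-S_t)(S_{t+\epsilon}-S_{t-\epsilon})+Q'.\qedhere
\end{equation*}
\end{proof}

Let $t$ be one of the thresholds \eqref{thresholds} and take $\epsilon=\eta/4$. For small $\eta$, the interval $(t-\epsilon,t+\epsilon]$ contains none of the corresponding frequencies $\lambda_{j,l,n}$. So $\|(S_{t+\epsilon}-S_{t-\epsilon})f_\eta\|_2\to0$ by Lemma \ref{window}. Since $t\geq\Lambda\geq\eta^{-2}$, Lemmas \ref{bounded} and \ref{perturbation} give
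\begin{equation}\label{stable}
\|(D^V_{l,n,J}-D_{l,n,J})f_\eta\|_2\to0,
\end{equation}
where $D^V_{l,n,J}$ is defined as in \eqref{thresholds} with $S^V$ in place of $S$.

Put $T^Vg:=\sup_{\lambda>0}|S^V_\lambda g|$. For $K$ and $R$ as in Section \ref{sec:proof}, consider
\begin{equation*}
\mathcal G^V(K,R):=\big\{g\in C_0(U)\,:\,|\{x\in K:T^Vg(x)\leq R\}|<1/R\big\}.
\end{equation*}
If $g$ belongs to this set, then by continuity of measure the defining inequality remains true with $T^V$ replaced by a maximum over finitely many $\lambda$ and with the level $R$ replaced by some $R'>R$. Chebyshev's inequality then shows that the set is open.

For density, take $g\in C_0(U)$ and $\epsilon'>0$, and choose $A$ with $\epsilon'c_KA>4R$. As $\eta\to0$ the thresholds tend to infinity, so $D^V_{l,n,J}g\to0$ in $L^2$. Together with \eqref{stable} this gives
\begin{equation*}
\big\|D^V_{l,n,J}(g+\epsilon'f_\eta)-\epsilon'D_{l,n,J}f_\eta\big\|_2\to0
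\end{equation*}
for each of the finitely many triples $(l,n,J)$. By Lemma \ref{large}, $T^V(g+\epsilon'f_\eta)>R$ on $K$ outside a set whose measure tends to zero. Thus $g+\epsilon'f_\eta\in\mathcal G^V(K,R)$ for small $\eta$, and this function is within $\epsilon'C_0$ of $g$.

Every $f$ in the dense $G_\delta$ set $\bigcap_{i,R}\mathcal G^V(K_i,R)$ has $T^Vf=\infty$ almost everywhere in $\Omega$. Since the spectrum of $H+V$ is discrete, this proves the theorem. \qed

\end{document}
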